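# Optimal No-Regret Caching with Memory Nearly Linear in the Cache Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cache holds $C$ files from a catalogue of size $N$ and serves an arbitrary sequence of $T$ requests, fixed in advance. We give a randomised policy whose expected regret against the best static cache is at most $9\sqrt{CT}+7C$, which is the minimax order, and which uses $O(C\log^5T\,\log(NT))$ bits of memory. Writing down the names of the cached files already takes $C\log_2(N/C)$ bits, so optimal regret costs only a polylogarithmic factor in space. The guarantee holds on every time interval and for batches of requests. We also show that deterministic fractional policies, such as online gradient ascent, need about $\min(N,\sqrt{CT})$ bits to reach the same regret. As a by-product, we obtain an algorithm that learns the best $C$ out of $N$ experts in memory nearly linear in $C$.

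## 1 Introduction

Let $R_1,\dots,R_n$ be subsets of a catalogue $\{1,\dots,N\}$, fixed in advance. In round $t$ a policy chooses a cache $S_t$ of at most $C$ files, then observes $R_t$ and scores $|S_t\cap R_t|$ hits. A *request* is a pair $(i,t)$ with $i\in R_t$, and we are given a bound $T$ on both the number of rounds and the number of requests. In the classical case $|R_t|=1$ and $n=T$. For an interval $I$ of rounds, let $F_i(I)$ be the number of requests for file $i$ in $I$, let $H(I)=\sum_iF_i(I)$, and define

$$
\mathrm{Reg}(I)=\max_{|S|\le C}\sum_{i\in S}F_i(I)-\mathbb E\sum_{t\in I}|S_t\cap R_t| .
$$

We ask how much memory a policy needs to make this regret as small as it can be with unlimited memory.

In the classical case the minimax regret over the whole horizon is of order $\sqrt{CT}$ when $N\ge 2C$ (Paschos et al., 2019; Bhattacharjee et al., 2020). It is attained by gradient policies (Paschos et al., 2019; Si Salem et al., 2023) and by perturbed-leader policies (Bhattacharjee et al., 2020; Ben Mazziane et al., 2023), and Carra and Neglia (2024) reduce the time per request to $O(\log N)$. These policies keep a statistic for every file, although the catalogue is typically far larger than the cache.

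Several authors have addressed this obstacle. Bura et al. (2022) reduce the number of counters for i.i.d. requests. For arbitrary requests, Ben Mazziane et al. (2023) raise the question of the regret achievable with approximate counters, and Zhang et al. (2025) lower the memory of the perturbed leader by a Johnson–Lindenstrauss projection while keeping the regret sublinear. In the related experts problem, Peng and Rubinstein (2023), following Srinivas et al. (2022) and Peng and Zhang (2023), obtain regret $\widetilde O(\sqrt{NT/m})$ with $N$ experts and $m\ge\mathrm{polylog}(NT)$ memory; see Braverman et al. (2026) for interval regret. That bound is vacuous for a large catalogue, and when $C>1$ a direct application would need one expert for each of the $\binom NC$ caches. To our knowledge it was not known, even for $C=1$, whether the optimal caching regret can be reached with memory polylogarithmic in $N$ and $T$.

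We show that it can, for every $C$. Our policy satisfies

$$
\mathrm{Reg}(I)\le 9\sqrt{CT}+7C\quad\text{for every interval } I,\qquad\text{with } O\big(C\log^5T\,\log(NT)\big)\text{ bits.}\tag{1}
$$

There is no logarithmic loss in the regret, and the capacity constraint holds in every round.

As is usual in this model, changing the cache between rounds is free. Section 2.5 gives a weaker bound when fetches are charged. The constants in the memory bound are large, and we have not tried to optimise them.

Sections 1.1 and 1.2 explain the construction informally. Section 2 defines the policy and states the results, Section 3 discusses its ingredients, and Section 4 concludes. All proofs are in the Supplementary Material that follows the references.

Throughout, $C\le\min(N,T)$. We write $(s,t]=\{s+1,\dots,t\}$, and $b(s,t]=\sum_{s<u\le t}b_u$ for a sequence $(b_u)$. The set $R_t$ is read-only input during round $t$ and is not available afterwards. Everything else counts as memory, including working space and stored random bits.

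### 1.1 From counters to open requests

Take $C=1$, and suppose that we know how to score about $\Lambda(t)$ hits in the first $t$ rounds. Think of $\Lambda$ as the price of occupying the cache. Call a request *open* for as long as the number of requests for its file, counted from that request on, exceeds the increase in the price. One counter is enough to follow whether a given request is open.

If a file ends up ahead of the price by $c$, then $c$ of its requests stay open until the end. Sampling each request with probability $1/D$ therefore catches the file before it has gained much more than $D$. The memory used is about $1/D$ times the number of open requests. So we need a price that can be earned and that leaves only $D\,\mathrm{polylog}(T)$ requests open at any time.

We build this price in $O(\log T)$ layers. Each layer keeps a small sample of the requests that the previous price leaves open, and follows the sampled files. Its own earnings define the next price. We show that this removes a constant fraction of the open requests, at all times simultaneously. No price depends on the sample drawn against it, which makes the analysis elementary.

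### 1.2 From one file to a cache

For general $C$ we hash the catalogue several times into $O(C)$ buckets and run the above procedure, which we call a *tracker*, in each bucket. A file of the best cache is usually the only such file in its bucket. Until the file is caught, the trackers of its buckets score almost as much as it does and can stand in for it. A gradient method with integer counters then divides the capacity between the trackers and the files they have caught.

## 2 The policy

By increasing $T$, we may assume in the construction that $T=2^L$ with $L\ge4$. The policy has one parameter, an integer $D\in[1,T]$. Set

$$
J=3L,\qquad \varepsilon=\frac1{JD},\qquad A=51L,\qquad \Gamma=\frac{LA^2}{\varepsilon},\qquad v_j=\Big(\frac34\Big)^jT+4\Gamma .
$$

The sampling rates and pool capacities are

$$
p_j=\min\Big(1,\frac{16L^2}{v_j}\Big),\quad M_j=96L^2\quad(0\le j<J),\qquad p_J=\frac1D,\quad M_J=78A^2L^2 .
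$$

### 2.1 The trackers

A tracker receives the requests for the files in one bucket. In this subsection $R_t$, $F_i$ and $H$ refer to that input. The tracker has layers $j=0,\dots,J$. In each round, layer $j$ can propose a file, and it receives a *score* $b^j_t\in[0,1]$. Layer $0$ proposes nothing and has score $0$.

#### 2.1.1 Prices and pools

The price of layer $j$, and the surplus of file $i$ over this price, are

$$
\Lambda^j(t)=\big\lfloor b^j(0,t]+j\varepsilon H(0,t]\big\rfloor,\qquad X^j_i(t)=F_i(0,t]-\Lambda^j(t).\tag{2}
$$

A request $(i,s)$ is *$j$-open at time* $t\ge s$ if $X_i^j(u)>X_i^j(s-1)$ for all $u\in\{s,\dots,t\}$. Its *credit* is then $X^j_i(t)-X^j_i(s-1)$.

Each request is *marked for pool $j$* with probability $p_j$, independently over requests and over $j$. At time $t$, pool $j$ consists of the requests that are marked for it and are $j$-open. For each of them we store the file and the credit.

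The pool is easy to maintain. In round $t$ we add $\mathbf 1\{i\in R_t\}-\Lambda^j(t)+\Lambda^j(t-1)$ to the credit of each stored request for a file $i$, and delete the request if the result is not positive. If the price has not moved, the marked requests of round $t$ enter with credit $1$.

#### 2.1.2 Proposals and scores

In round $t$, layer $j\ge1$ combines the following *experts*:

- layer $j-1$, whose score is $a_{e,t}=b_t^{j-1}$;
- every request in pool $j-1$ at time $t-1$, which proposes its own file $i$ and has score $a_{e,t}=\mathbf 1\{i\in R_t\}$.

For each expert $e$ and each $\theta\in\{2^{-1},\dots,2^{-L}\}$ the layer stores an integer $W_{e,\theta}$. It equals $1$ when the expert appears and is discarded when the expert leaves. The layer proposes by following an expert drawn with probability $\pi_e\propto\sum_\theta\theta W_{e,\theta}$. Once $R_t$ is known, it sets

$$
b^j_t=\frac1T\Big\lfloor T\sum_e\pi_e\,a_{e,t}\Big\rfloor,\qquad W_{e,\theta}\leftarrow\big\lceil W_{e,\theta}\big(1+\theta(a_{e,t}-b^j_t)\big)\big\rceil .\tag{3}
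$$

The proposal of the tracker is that of layer $J$. It is drawn with fresh randomness and has no effect on the tracker's state.

### 2.2 The main counters

Let $K=2L+2$. Draw independent hash functions $h_1,\dots,h_K$ from the catalogue to $\{1,\dots,16C\}$, each with $\mathbb P(h_k(i)=h_k(i'))\le1/(16C)$ for $i\ne i'$. Each takes $O(\log N)$ bits (Carter and Wegman, 1979). For every pair $\beta=(k,\ell)$ we run an independent tracker on the bucket $h_k^{-1}(\ell)$.

A file is *watched* in round $t$ if it appears in pool $J$ of some tracker at time $t-1$. The policy keeps a counter $x_i\in\{0,\dots,D\}$ for each watched file, with $x_i=0$ for all other files, and a counter $y_\beta\in\{0,\dots,2D\}$ for each tracker. All counters start at zero. For $w=(x,y)$ define

$$
\|w\|=\sum_i|x_i|+\frac1K\sum_\beta|y_\beta|,\qquad z_{t,i}(w)=\frac1D\Big(x_i+\frac1K\sum_{\beta\text{ proposes } i\text{ in round } t}y_\beta\Big).
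$$

The policy maintains $\|w\|\le CD$, so that $\sum_iz_{t,i}(w)\le C$.

The cache is drawn by systematic sampling (Madow, 1949). Place half-open intervals of lengths $\min(1,z_{t,i}(w))$ end to end in $[0,C)$. Draw $U$ uniformly among the multiples of $1/(KD)$ in $[0,1)$, and cache the files whose interval meets $U+\mathbb Z$. Then $|S_t|\le C$, and file $i$ is cached with probability $\min(1,z_{t,i}(w))$.

### 2.3 Algorithm summary

**Algorithm 1** (round $t$).

1. Draw the proposal of each tracker, compute $z_i=z_{t,i}(w)$, and draw $S_t$.
2. Observe $R_t$. For each $i\in R_t$ with $z_i<1$, add $1$ to $x_i$ if $i$ is watched, and add $1$ to $y_\beta$ for every $\beta$ that proposed $i$. Truncate the counters at $D$ and $2D$ respectively.
3. While $\|w\|>CD$, subtract $1$ from every positive counter.
4. In each tracker, apply (3) for $j=1,\dots,J$, then update the prices and the pools.
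5. Set $x_i=0$ for every file that is no longer watched.

If a pool $j$ would ever hold more than $M_j$ requests, the policy stops and leaves the cache empty from then on.

### 2.4 Regret bounds

**Theorem 1.** *Algorithm 1 uses $O(C\log^5T\,\log(NT))$ bits. For every request sequence fixed in advance and every interval $I$,*

$$
\mathrm{Reg}(I)\le 5CD+\frac{4H(I)}{D}+2C .
$$

Taking $D=\lceil\sqrt{T/C}\,\rceil$, with $T$ the bound given before rounding, yields (1).

The next result shows that the gradient policies cannot be stored in comparable space. A *deterministic fractional policy with $m$ bits* has a state in $\{0,1\}^m$, updated by an arbitrary function of the round, the state and the request. In each round it plays a vector $x\in[0,1]^N$ with $\sum_ix_i\le C$, determined by the round and the state, and it scores $x_i$ if $i$ is requested.

**Theorem 2.** *Consider the classical case, and let $q=m+C+\lceil\log_2T\rceil$. If $N\ge768q$, then every deterministic fractional policy with $m$ bits has regret at least $CT/(3072q)$ on some sequence.*

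Regret $O(\sqrt{CT})$ thus forces $q=\Omega(\min(N,\sqrt{CT}))$. The same holds for any policy that draws a cache whose marginals are given by such a vector $x$.

**Remark 1.** Theorem 2 is sharp up to a logarithmic factor. Run Steps 2 and 3 with no trackers and with every file watched, storing only the positive counters, of which there are at most $CD+1$. By Lemma 6 below, the fractional cache $x/D$ has regret $O(CD+T/D)$. With $m\ge C\log(NT)$, this gives regret $O(\sqrt{CT}+CT\log(NT)/m)$ using $O(m)$ bits.

### 2.5 Extensions

Theorem 1 allows arbitrary batches, so it also applies to learning the best $C$ experts.

**Corollary 1.** *Let $g_1,\dots,g_n\in[0,1]^N$ be gain vectors fixed in advance, with entries of $O(\log(Nn))$ binary digits. Suppose that $\sum_t\|g_t\|_1\le G$ for a known $G\in[C,Nn]$. There is an algorithm that selects at most $C$ experts per round, uses $C\,\mathrm{polylog}(Nn)$ bits, and has expected regret at most $9\sqrt{CG}+7C$ against the best fixed set of $C$ experts.*

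For $C=1$ and $G=Nn$ this recovers, in expectation, the polylogarithmic-memory case of Peng and Rubinstein (2023). For sparse gains the regret does not depend on $N$.

The policy can also be slowed down when fetches are costly.

**Corollary 2.** *Consider the classical case with $T\ge C^2$. There is a policy with the memory bound of Theorem 1 whose regret, plus its expected number of files fetched, is $O((CT)^{2/3})$.*

## 3 Discussion

### 3.1 The parameter $D$

The parameter $D$ is the inverse of a learning rate, and the memory bound does not depend on it. Since Theorem 1 holds on every interval, a smaller $D$ lets the policy follow changes in popularity. Against a cache that may be replaced $r-1$ times, where $r\le T/C$, the choice $D=\lceil\sqrt{T/(rC)}\,\rceil$ gives regret $O(\sqrt{rCT})$. In the classical case an unknown horizon is handled by doubling.

### 3.2 The trackers

Keeping a pool of sampled experts and evicting those that the others outperform is the approach of Peng and Zhang (2023) and Peng and Rubinstein (2023). The latter also introduced, in this setting, comparison with a benchmark that switches between pool members, pruning by a random filter, and the use of second-order interval regret over the pool. Repeated sampling to shrink a set of violated constraints goes back to Clarkson (1995).

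What is new here is that we sample requests instead of experts, and that we count open requests with respect to a chain of prices, each independent of the pool built on it. The resulting inequality (Lemma 3) is summed over requests, and this is why the size of the catalogue disappears.

The update (3) is an integer version of Prod (Cesa-Bianchi et al., 2007) with several learning rates (Gaillard et al., 2014; Koolen and van Erven, 2015). Rounding upwards plays the role of the fixed-share step of Herbster and Warmuth (1998).

### 3.3 The main counters

Steps 2 and 3 are online gradient ascent (Zinkevich, 2003), with the projection replaced by the decrement step of Misra and Gries (1982). Isolating the files of an unknown set by hashing is the idea of colour-coding (Alon et al., 1995). Giving each tracker the weight $1/K$ is what prevents the $K$ repetitions from adding a logarithmic factor to the regret.

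### 3.4 Obliviousness

The analysis needs the requests to be independent of the marks and of the hash functions. It says nothing about an adversary who reacts to the cache. The proof of Theorem 2 exploits exactly such a reaction, which can be computed in advance when the policy is deterministic. Related lower bounds for experts appear in Peng and Zhang (2023) and Peng and Rubinstein (2023).

## 4 Conclusion

For request sequences fixed in advance, minimax regret can be achieved with an amount of metadata nearly proportional to the cache size. Two questions remain. The first is whether $O(C)$ words suffice. The second concerns fetch costs: with unlimited memory the $\sqrt T$ rate survives when fetches are charged (Mukhopadhyay and Sinha, 2021), whereas Corollary 2 gives only $T^{2/3}$.

---

# Supplementary Material

We analyse the version of Algorithm 1 that never stops, whatever the size of its pools, and return to the stopping rule in Section S3.

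## S1 Analysis of one tracker

Fix the input of a tracker. Two facts follow from the construction by induction on $j$.

**(F1)** The scores and the price of layer $j$ are functions of the marks for pools $0,\dots,j-1$. In particular, they are independent of the marks for pool $j$.

**(F2)** Given all the marks, the proposal of layer $j$ in round $t$ lies in $R_t$ with probability at least $b^j_t$.

By (2), the price is non-decreasing, and for $s\le t$,

$$
\big|\Lambda^j(t)-\Lambda^j(s)-b^j(s,t]-j\varepsilon H(s,t]\big|<1 .\tag{4}
$$

Define

$$
Q^j_i(t)=\max_{0\le s\le t}\big(X^j_i(t)-X^j_i(s)\big),\qquad V^j(t)=\sum_iQ^j_i(t).
$$

**Lemma 1.** *At time $t$, the $j$-open requests for file $i$ have credits $1,\dots,Q^j_i(t)$, each occurring once, and earlier requests have larger credits. If $c=X_i^j(t)-X_i^j(s)>0$ for some $s\le t$, then those with credits $1,\dots,c$ were made in $(s,t]$.*

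*Proof.* Write $X=X_i^j$. This is an integer sequence which increases by at most $1$ per round, and only in rounds where $i$ is requested.

For $1\le k\le Q_i^j(t)$, let $u_k<t$ be the last time at which $X\le X(t)-k$. Then $X(u_k)=X(t)-k$ and $X(u_k+1)=X(u_k)+1$. Hence $(i,u_k+1)$ is a request, open at time $t$, with credit $k$. Conversely, if $(i,s')$ is open with credit $k$, then $1\le k\le Q_i^j(t)$ and $s'-1=u_k$.

Finally, $u_k$ is decreasing in $k$, and $u_k\ge s$ whenever $k\le c$. ∎

Thus $V^j(t)$ is the total number of $j$-open requests at time $t$.

**Lemma 2.** *Let $j\ge1$. All the numbers $W_{e,\theta}$ lie in $[1,T^4]$. If an expert $e$ of layer $j$ is present throughout an interval $I$, and $b^j(I)\le f$ for some $f\in[1,T]$, then*

$$
\sum_{t\in I}a_{e,t}\le b^j(I)+25L\sqrt f .
$$

*Proof.* The factors in (3) are at least $1/2$, so rounding upwards keeps $W_{e,\theta}\ge1$.

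Let $Z$ be the sum of all the $W_{e,\theta}$ of the layer. In one round, the multiplications in (3) increase $Z$ by

$$
\Big(\sum_{e,\theta}\theta W_{e,\theta}\Big)\Big(\sum_e\pi_ea_{e,t}-b_t^j\Big)\le \frac ZT .
$$

Rounding and the arrival of new experts add at most $1$ per pair $(e,\theta)$, and at most $(T+1)L$ pairs ever exist. Hence $Z\le(1+1/T)^T(T+1)^2L\le T^4$ at all times.

Put $r_t=a_{e,t}-b^j_t$ and $\rho=\sum_{t\in I}r_t$. By (3) and the bounds just proved, $\prod_{t\in I}(1+\theta r_t)\le T^4$ for every $\theta$. We have $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, and $\ln T^4\le3L$, and $r_t^2\le a_{e,t}+b_t^j=r_t+2b^j_t$. Therefore

$$
\rho\le\theta(\rho+2f)+3L/\theta .
$$

As $\theta\le1/2$, this gives $\rho\le4\theta f+6L/\theta$. One of the available rates lies in $\big(1/(4\sqrt f),\,1/(2\sqrt f)\big]$, and for it the bound is at most $(2+24L)\sqrt f\le25L\sqrt f$. ∎

We now compare consecutive layers. Fix $j<J$ and a time $t$. Divide the $j$-open requests into $L+1$ classes, according to which of the sets $[2^k,2^{k+1})$, $0\le k\le L$, contains their credit. List each class from the latest round to the earliest, breaking ties by file name.

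Call a request *exposed* if it comes strictly before the first request of its class that is marked for pool $j$, or if its class has no marked request. If a request with credit $c$ is not exposed, then pool $j$ contains a request made in the same round or later whose credit exceeds $c/2$. Let $U^j(t)$ be the number of exposed requests.

**Lemma 3.** *For every $j<J$, every $t$ and every realisation of the marks,*

$$
V^{j+1}(t)\le\tfrac12V^j(t)+\tfrac12U^j(t)+\Gamma .
$$

*Proof.* Let $u_i$ be the number of exposed requests for file $i$, and put

$$
\delta_i=\max_{0\le s\le t}\Big(A\sqrt{F_i(s,t]}-\varepsilon H(s,t]\Big)\ge0 .
$$

We first prove that

$$
Q_i^{j+1}(t)\le\tfrac12\big(Q^j_i(t)+u_i\big)+\delta_i .\tag{5}
$$

We may assume that $Q_i^{j+1}(t)=X_i^{j+1}(t)-X_i^{j+1}(s)\ge1$ for some $s<t$. Let $f=F_i(s,t]$. Then $f\ge1$ and $\Lambda^{j+1}(t)-\Lambda^{j+1}(s)\le f-1$, so (4) gives $b^{j+1}(s,t]\le f$. Lemma 2 therefore applies to layer $j+1$, with this $f$, on every subinterval of $(s,t]$.

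Let $c=X_i^j(t)-X^j_i(s)$, so that $c\le Q^j_i(t)$. Applying (4) to both layers,

$$
Q_i^{j+1}(t)\le c+2-\big(b^{j+1}(s,t]-b^j(s,t]\big)-\varepsilon H(s,t].\tag{6}
$$

*Case $c\le u_i$.* Lemma 2, with layer $j$ as the expert, gives $b^{j+1}(s,t]\ge b^j(s,t]-25L\sqrt f$. Since $c\le(Q_i^j(t)+u_i)/2$, inequality (5) follows from (6).

*Case $c>u_i$.* By Lemma 1, file $i$ has $j$-open requests with credits $c-u_i,\dots,c$, all made in $(s,t]$. At least one of these $u_i+1$ requests is not exposed. Hence pool $j$ contains, at time $t$, a request $(i',s')$ with $s'\in(s,t]$ and credit $c'>(c-u_i)/2$.

This request is an expert of layer $j+1$ throughout $(s',t]$. Since $X^j_{i'}(t)-X^j_{i'}(s')=c'-1$, inequality (4) gives

$$
F_{i'}(s',t]\ge b^j(s',t]+c'-2 .
$$

Apply Lemma 2 to layer $j$ on $(s,s']$ and to this request on $(s',t]$. We get

$$
b^{j+1}(s,t]\ge b^j(s,t]+c'-2-50L\sqrt f .
$$

Substitute this in (6). As $c-c'\le(c+u_i)/2$ and $4+50L\sqrt f\le A\sqrt f$, inequality (5) follows.

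It remains to show that $\sum_i\delta_i\le\Gamma$. For $0\le k\le L$, let $I_k$ be the longest interval of the form $(s,t]$ with $H(I_k)\le2^k$. If $2^{k-1}<H(s,t]\le2^k$, then

$$
A\sqrt{F_i(s,t]}-\varepsilon H(s,t]\le A\sqrt{F_i(I_k)}-\varepsilon2^{k-1}\le\frac{A^2F_i(I_k)}{\varepsilon2^{k+1}},
$$

by the inequality of arithmetic and geometric means. Intervals with $H(s,t]=0$ contribute $0$. Since $\sum_iF_i(I_k)\le2^k$,

$$
\sum_i\delta_i\le\sum_{k=0}^L\sum_i\frac{A^2F_i(I_k)}{\varepsilon2^{k+1}}\le\frac{(L+1)A^2}{2\varepsilon}\le\Gamma .
$$

Summing (5) over $i$ completes the proof. ∎

**Lemma 4.** *With probability at least $1-T^{-5}$, every pool $j$ holds at most $M_j$ requests at all times.*

*Proof.* Let $\mathcal G_j$ be the event that $V^j(t)\le v_j$ for all $t$. The event $\mathcal G_0$ always holds. By (F1), $\mathcal G_j$ and the set of $j$-open requests are determined by the marks for pools $0,\dots,j-1$. Condition on these marks, assume $\mathcal G_j$, and fix $t$.

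The size of pool $j$ is binomial with mean at most $p_jv_j$. For $j<J$ this is at most $16L^2$. For $j=J$ we have $(3/4)^{3L}T\le1$, so it is at most $(1+4\Gamma)/D\le13A^2L^2$. In both cases the mean is at most $M_j/6$. A binomial variable with mean at most $M/6$ reaches $M$ with probability at most $2^{-M}$ (Mitzenmacher and Upfal, 2005, Theorem 4.4). So the pool overflows at time $t$ with probability at most $T^{-8}$.

Now let $j<J$. If $p_j=1$, no request is exposed. Otherwise, a given class has more than $v_j/(2L+2)$ exposed requests with probability at most

$$
\exp\Big(-\frac{p_jv_j}{2L+2}\Big)\le\exp(-6.4L)\le T^{-8}.
$$

If this happens for no class and no $t$, then $U^j(t)\le v_j/2$ for all $t$. Lemma 3 then gives $V^{j+1}(t)\le\frac34v_j+\Gamma=v_{j+1}$, so $\mathcal G_{j+1}$ holds.

The total probability of failure is at most $(J+1)(L+2)\,T\cdot T^{-8}\le T^{-5}$. ∎

The last lemma of this section says that the tracker can stand in for any file until that file is caught.

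**Lemma 5.** *Fix a file $i$ and a non-empty interval $I=(t_0,t_1]$. There is a time $\tau\in I$, determined by the marks, such that $i$ appears in pool $J$ at time $t-1$ for every $t\in(\tau,t_1]$, and*

$$
\mathbb E\Big[b^J(t_0,\tau]+F_i(\tau,t_1]\Big]\ge F_i(I)-\frac{H(I)}D-D-1 .
$$

*Proof.* Condition on the marks for pools $0,\dots,J-1$, which fixes $X=X_i^J$. Let $s_1<\dots<s_q$ be the rounds in $I$ of the requests for $i$ that are $J$-open at time $t_1$. By Lemma 1, their credits are $q,q-1,\dots,1$, and $X(t_1)-X(t_0)\le q$. Hence

$$
X(s_k)=X(t_1)-q+k\le X(t_0)+k .
$$

Let $\tau=s_k$ for the first $k$ such that $(i,s_k)$ is marked for pool $J$, and let $\tau=t_1$ if there is no such $k$. In the first case the request stays in the pool until time $t_1$, as required.

In both cases $X(\tau)-X(t_0)$ is at most the number of these requests examined up to and including the first marked one, or $q$ if none is marked. This number has expectation at most $1/p_J=D$. By (4) and $J\varepsilon=1/D$,

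$$
F_i(t_0,\tau]\le X(\tau)-X(t_0)+b^J(t_0,\tau]+H(I)/D+1 .
$$

Take expectations and use $F_i(I)=F_i(t_0,\tau]+F_i(\tau,t_1]$. ∎

## S2 Analysis of the main counters

From now on $R_t$, $F_i$ and $H$ refer to the full sequence. Let $w_t$ be the vector of counters at the start of round $t$, and let

$$
\phi_t(w)=\sum_{i\in R_t}\min\big(1,z_{t,i}(w)\big).
$$

The expected number of hits in round $t$ is $\mathbb E\,\phi_t(w_t)$.

**Lemma 6.** *Let $w_t^*=(x_t^*,y_t^*)$, $t\in I$, be any vectors with $x^*_{t,i}\in[0,D]$, $y^*_{t,\beta}\in\{0,2D\}$ and $\|w^*_t\|\le CD$, such that $x^*_{t,i}=0$ whenever $i$ is not watched in round $t$. Then, for every realisation,*

$$
\sum_{t\in I}\big(\phi_t(w_t^*)-\phi_t(w_t)\big)\le2CD+\frac C2+\frac{2H(I)}D+\sum_{t,\,t+1\in I}\|w^*_{t+1}-w^*_t\| .
$$

*Proof.* Index all the counters by $\alpha$, with weight $\omega_\alpha=1$ for a file and $\omega_\alpha=1/K$ for a tracker. Consider the potential

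$$
\Phi=\frac1{2D}\sum_\alpha\omega_\alpha(w_\alpha-w^*_\alpha)^2\ge0 .
$$

All coordinates lie in $[0,2D]$, so at the start of $I$ we have $\Phi\le\|w\|+\|w^*\|\le2CD$. We follow $\Phi$ through a round $t$.

*Increments.* Let $\mathcal A$ be the set of counters incremented in Step 2. A file is proposed by at most $K$ trackers, so $\sum_{\alpha\in\mathcal A}\omega_\alpha\le2|R_t|$. Files with $z_{t,i}(w_t)\ge1$ contribute a non-positive amount to $\phi_t(w_t^*)-\phi_t(w_t)$, and unwatched files have $x_i=x_i^*=0$. Hence

$$
\phi_t(w_t^*)-\phi_t(w_t)\le\sum_{i\in R_t:\ z_{t,i}(w_t)<1}\big(z_{t,i}(w_t^*)-z_{t,i}(w_t)\big)=\frac1D\sum_{\alpha\in\mathcal A}\omega_\alpha(w^*_{t,\alpha}-w_{t,\alpha}).
$$

Expanding the squares, the increments change $\Phi$ by at most $\phi_t(w_t)-\phi_t(w^*_t)+|R_t|/D$. Truncation does not increase $\Phi$.

*Decrements.* One pass of Step 3 lowers $\|w\|$ by $\sigma=\sum_{\alpha:w_\alpha>0}\omega_\alpha$. It changes $\Phi$ by

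$$
-\frac1D\sum_{\alpha:w_\alpha>0}\omega_\alpha(w_\alpha-w_\alpha^*)+\frac\sigma{2D}\le\frac\sigma{2D},
$$

because $\|w\|>CD\ge\|w^*\|$ before the pass. Over $I$, the amounts $\sigma$ add up to at most the initial norm plus all increments, that is, to at most $CD+2H(I)$. So all the decrements together increase $\Phi$ by at most $C/2+H(I)/D$.

*Change of comparator.* Suppose that $t+1\in I$, and replace $w^*_t$ by $w^*_{t+1}$. A file coordinate lies in $[0,D]$, so moving it by $\Delta$ increases $\Phi$ by at most $|\Delta|$. A tracker coordinate that changes moves by $2D$, and increases $\Phi$ by at most $2D/K$. The total increase is at most $\|w^*_{t+1}-w^*_t\|$.

*Resets.* Step 5 sets $x_i=0$ only where $x^*_{t+1,i}=0$, so it does not increase $\Phi$.

Adding these estimates and using $\Phi\ge0$ gives the result. ∎

## S3 Proof of Theorem 1

**Memory.** For each $j<J$, pool $j$ and layer $j+1$ store $O(L^2)$ requests with $O(L)$ numbers each. Pool $J$ stores $O(L^4)$ requests with $O(1)$ numbers each. A tracker therefore stores $O(L^4)$ numbers.

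There are $16CK=O(CL)$ trackers, and hence $O(CL^5)$ watched files. By Lemma 2, every stored number, score and sampling probability is a file name, an integer or a rational with $O(\log(NT))$ bits. Random choices can be made exactly by rejection sampling, and each step runs within the same order of space. The total is $O(CL^5\log(NT))$ bits.

**Isolation.** Fix a non-empty interval $I=(t_0,t_1]$ and a set $S$ attaining the maximum in $\mathrm{Reg}(I)$. We may assume that every file in $S$ is requested at least once.

Say that an index $k$ is *bad* for a file $i$ if $h_k(i)\in h_k(S\setminus\{i\})$. This has probability at most $1/16$, independently over $k$. So $i$ has at least $K/2$ bad indices with probability at most $2^K16^{-K/2}=2^{-K}$. At most $T$ files are requested. Hence, outside an event of probability at most $T2^{-K}=1/(4T)$, every requested file has fewer than $K/2$ bad indices. Condition on hash functions with this property.

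For each $i\in S$, choose $K/2$ indices that are not bad for $i$, and let $\mathcal P$ be the set of the resulting pairs $(i,k)$. The tracker $\beta(i,k)=(k,h_k(i))$ has no file of $S$ other than $i$ in its bucket. In particular, these trackers are distinct.

**The comparator.** For $(i,k)\in\mathcal P$, let $\tau_{i,k}$ be the time given by Lemma 5 for file $i$ and tracker $\beta(i,k)$. For $t\in I$ put

$$
y^*_{t,\beta(i,k)}=2D\,\mathbf 1\{t\le\tau_{i,k}\},\qquad x^*_{t,i}=\frac{2D}K\sum_{k:(i,k)\in\mathcal P}\mathbf 1\{t>\tau_{i,k}\},
$$

and set all other coordinates to zero.

Then $\|w^*_t\|=|S|D\le CD$ and $x^*_{t,i}\le D$, and $x^*_{t,i}>0$ only if $i$ is watched in round $t$. Each pair in $\mathcal P$ changes $w^*$ at most once, by $4D/K$ in norm, so the total movement is at most $2CD$. Lemma 6 gives

$$
\sum_{t\in I}\phi_t(w_t)\ge\sum_{t\in I}\phi_t(w^*_t)-4CD-\frac C2-\frac{2H(I)}D .\tag{7}
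$$

We claim that $z_{t,i}(w_t^*)\le1$ for every requested file $i$. A tracker proposes only files of its own bucket.

- If $i\in S$, only the $K/2$ pairs $(i,k)$ can contribute to $z_{t,i}(w_t^*)$, and each contributes at most $2/K$.
- If $i\notin S$, a contribution can come only from a tracker $(k,h_k(i))$ with $k$ bad for $i$. There are fewer than $K/2$ of these, and each contributes at most $2/K$.

This proves the claim. The minimum in $\phi_t(w_t^*)$ can therefore be dropped, and

$$
\phi_t(w_t^*)=\frac2K\sum_{(i,k)\in\mathcal P}\Big(\mathbf 1\{t\le\tau_{i,k}\}\,\mathbf 1\{\beta(i,k)\text{ proposes a file of }R_t\}+\mathbf 1\{t>\tau_{i,k}\}\,\mathbf 1\{i\in R_t\}\Big).
$$

Let $H_\beta(I)$ be the number of requests received by tracker $\beta$ during $I$. The times $\tau_{i,k}$ are determined by the marks, so (F2) and Lemma 5 give

$$
\mathbb E\sum_{t\in I}\phi_t(w_t^*)\ge\frac2K\sum_{(i,k)\in\mathcal P}\Big(F_i(I)-\frac{H_{\beta(i,k)}(I)}D-D-1\Big)\ge\sum_{i\in S}F_i(I)-\frac{2H(I)}D-C(D+1).
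$$

The last step uses that the trackers $\beta(i,k)$ are distinct and that $\sum_\beta H_\beta(I)=KH(I)$. Together with (7), this bounds the conditional regret by $5CD+4H(I)/D+3C/2$.

**Exceptional events.** The regret is never more than $T$, so the excluded hash functions add at most $1/4$. There are $16CK\le T^3$ trackers. By Lemma 4, the stopping rule is triggered with probability at most $T^{-2}$, and otherwise Algorithm 1 coincides with the version that we analysed. This adds at most $1/T$. Since $3C/2+1/4+1/T\le2C$, the theorem follows. ∎

## S4 Proof of Theorem 2

Over all rounds and states, the policy can play at most $T2^m\le2^q$ vectors. For such a vector $x$, call file $i$ *light* if $x_i\le C/(64q)$. Fewer than $64q$ files are not light, and $\sum_{i\text{ light}}x_i^2\le C^2/(64q)$.

Let $Z$ be a uniformly random subset of $\{1,\dots,768q\}$. By Hoeffding's inequality,

$$
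\mathbb P\Big(\sum_{i\in Z,\ i\text{ light}}x_i>\frac{5C}8\Big)\le e^{-2q}.
$$

Now $2^qe^{-2q}<1/2$, while $|Z|\ge384q$ with probability at least $1/2$. So we can fix a set $Z$ with $384q\le|Z|\le768q$ for which the sum above is at most $5C/8$ for all the vectors $x$.

For each $x$, at least $\frac56|Z|$ files of $Z$ are light. One of them therefore has $x_i\le3C/(4|Z|)$. Request such a file in every round. Since the policy is deterministic, this defines a sequence that can be fixed in advance.

The policy scores at most $3CT/(4|Z|)$, whereas the $C$ most requested files of $Z$ receive at least $CT/|Z|$ requests. The regret is at least $CT/(4|Z|)\ge CT/(3072q)$. ∎

## S5 Proofs of the corollaries

*Corollary 1.* Let the gains be multiples of $2^{-r}$. In round $t$, draw $\xi_t$ uniformly among the multiples of $2^{-r}$ in $[0,1)$, and put $R_t=\{i:g_{t,i}>\xi_t\}$. Run Algorithm 1 with $T=Nn$ and $D=\lceil\sqrt{G/C}\,\rceil$.

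Given the thresholds, the sequence $(R_t)$ is fixed, so Theorem 1 applies. Moreover $\mathbb P(i\in R_t)=g_{t,i}$, and $S_t$ is independent of $\xi_t$. Averaging over the thresholds, the expected regret against any fixed set of $C$ experts is at most $5CD+4G/D+2C\le9\sqrt{CG}+7C$. ∎

*Corollary 2.* Let $\gamma=1/\lceil(CT)^{1/3}\rceil$. Pass each request to Algorithm 1 independently with probability $\gamma$, and draw a new cache only after a request has been passed. The expected number of files fetched is at most $C(\gamma T+1)$.

The cache in force in a round is independent of whether that round's request is passed. So the expected number of hits among the passed requests is $\gamma$ times the expected number of all hits, both for the policy and for any fixed cache. By Theorem 1, applied given the passed sequence, the regret is at most

$$
\frac1\gamma\Big(5CD+\frac{4\gamma T}D+2C\Big).
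$$

With $D=\lceil\sqrt{\gamma T/C}\,\rceil$ this is $O(\sqrt{CT/\gamma}+C/\gamma)$. For $T\ge C^2$, this bound and the number of fetches are both $O((CT)^{2/3})$. ∎
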